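\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\on}{\operatorname}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}

\title[The integral Tate conjecture for a curve times a surface]{On the integral Tate conjecture for the product of a curve and an elliptic, Fermat or Kummer surface over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=C\times S$ be the product of a curve and a surface over a finite field of characteristic $p$. Scavia proved that the geometrically trivial classes of $H^4(X,\Zl(2))$ are algebraic when $S$ satisfies $b_2=\rho$. We remove this hypothesis, for every curve $C$ and every prime $\ell\ne p$, when $S$ has a non-isotrivial genus one fibration, when $S$ is any elliptic surface with a section, and for a class of cyclic quotients of products of curves which includes the Fermat surfaces. The Tate conjecture for $S$ is not assumed. We deduce the strong integral Tate conjecture for $1$-cycles, and the vanishing of $H^3_{\mathrm{nr}}$, for the product of an arbitrary curve with a Fermat or Kummer surface.
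\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a finite field of characteristic $p$, let $\Fr\in\on{Gal}(\cl\F/\F)$ be the Frobenius, and let $\ell\neq p$ be a prime. For a smooth, projective, geometrically connected threefold $X$ over $\F$, the integral Tate conjecture for $1$-cycles has a weak and a strong form. They assert, respectively, the surjectivity of
\begin{align}
CH^2(X)\otimes\Zl&\longrightarrow H^4(\cl X,\Zl(2))^{\Fr},\label{weak}\\
CH^2(X)\otimes\Zl&\longrightarrow H^4(X,\Zl(2)).\label{strong}
\end{align}
The two targets are related by the exact sequence
\begin{equation}\label{HS}
0\to H^1\big(\F,H^3(\cl X,\Zl(2))\big)\to H^4(X,\Zl(2))\to H^4(\cl X,\Zl(2))^{\Fr}\to0 .
\end{equation}
The elements of the finite group on the left are called \emph{geometrically trivial}, and those in the image of \eqref{strong} are called \emph{algebraic}. This article studies the geometrically trivial classes on the product $X=C\times S$ of a curve and a surface whose $H^2$ has a transcendental part.

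\subsection{Previous results}
Assuming the Tate conjecture for all surfaces over finite fields, Schoen \cite{Sch1} proved the integral Tate conjecture for $1$-cycles over $\cl\F$. Colliot-Th\'el\`ene and Kahn \cite[Th\'eor\`eme 2.2]{CTK} identified the torsion of the cokernel of \eqref{strong} with the quotient of $H^3_{\rm nr}(\F(X),\Ql/\Zl(2))$ by its maximal divisible subgroup. They asked whether this unramified cohomology group vanishes for all threefolds.

There are unconditional results for conic bundles \cite{PS} and for separably rationally connected fibrations over curves \cite{Ti,TX}. Scavia and Suzuki \cite{SS}, building on \cite{Sch2}, treated the cube of the Fermat cubic curve, with the restriction $\ell>3$ when $p\equiv1\pmod 3$.

Products $C\times S$ were studied in \cite{CTS} and \cite{Sc}. Scavia \cite[Th\'eor\`emes 1.3 and 4.1]{Sc} showed that if $b_2(\cl S)=\rho(\cl S)$, then the geometrically trivial classes are algebraic, so that the weak and strong forms are equivalent. He deduced \cite[Th\'eor\`eme 1.4]{Sc} that \eqref{strong} is surjective if moreover
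\begin{equation}\label{cond}
\on{Hom}_{\Fr}\big(\on{NS}(\cl S)\{\ell\},J_C(\cl\F)\{\ell\}\big)=0,\qquad
\on{Hom}_{\F\text{-gr}}\big((\on{Pic}^0_{S/\F})_{\rm red},J_C\big)=0,
\end{equation}
where $J_C$ is the Jacobian of $C$. His proof uses products of divisors on $S$ with points of $J_C$. These cycles do not reach the transcendental part of $H^2(\cl S)$, and the following question remains.

\begin{question}\label{question}
Are the geometrically trivial classes on $C\times S$ algebraic for every curve $C$ and every surface $S$?
\end{question}

\subsection{Main results}
We give an affirmative answer for several classes of surfaces, with no condition on $C$, on $\F$ or on $\ell\neq p$.

\begin{thm}\label{main}
Let $C$ and $S$ be a smooth, projective, geometrically connected curve and surface over $\F$, and let $X=C\times S$. Suppose that $\cl S$ is birational to one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
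\item a surface with a genus one fibration whose $j$-invariant is not constant;
\item a quotient $(B_1\times B_2)/G$, where $G$ is a finite cyclic group acting faithfully, and with a fixed point, on each of the smooth projective curves $B_1$ and $B_2$;
\item an elliptic surface with a section, isotrivial or not;
\item a smooth surface $f(x_0,x_1)=g(x_2,x_3)$ in $\mathbb P^3$ of degree prime to $p$, an abelian surface, or (for $p\ne2$) a Kummer surface.
\end{enumerate}
Then every geometrically trivial class in $H^4(X,\Zl(2))$ is algebraic. In particular, \eqref{weak} is surjective if and only if \eqref{strong} is surjective.
\end{thm}

In case (a) nothing is assumed about sections, singular or multiple fibres, or the Mordell--Weil rank. The Tate conjecture for $S$ is open in this generality, and it is not used. The cokernel of \eqref{strong} can often be computed exactly.

\begin{thm}\label{main2}
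Let $S$ be as in Theorem \ref{main}. Assume either that \eqref{cond} holds, or that $S$ has, over $\F$, an elliptic fibration with a section whose relatively minimal model has a singular fibre.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cokernel of \eqref{strong} is isomorphic to $T_\ell\on{Br}(S)$. Thus \eqref{strong} is surjective if and only if the Tate conjecture holds for divisors on $S$.
\item The group $H^3_{\rm nr}(\F(X),\Ql/\Zl(2))$ is divisible. It is zero if $\cl S$ is dominated by a product of curves.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Suppose that $\cl S$ is a Fermat surface of degree prime to $p$, or that $p\ne2$ and $\cl S$ is a Kummer surface. Then, for every curve $C$ and every $\ell\ne p$, the map \eqref{strong} is surjective and $H^3_{\rm nr}(\F(X),\Ql/\Zl(2))=0$.
\end{cor}

This includes the primes dividing the degree of the Fermat surface, and the prime $2$ for Kummer surfaces. At these primes one cannot pass to a covering product of curves by a transfer argument.

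We do not settle Question \ref{question} in general. For instance, isotrivial genus one fibrations without a section, and general surfaces of high degree in $\mathbb P^3$, are not covered. Nor do we remove \eqref{cond} for Enriques surfaces.

\subsection{Ideas of the proof}
We map a family of surfaces to $X$ and use the Chebotarev density theorem to find members carrying an extra divisor with a prescribed Abel--Jacobi invariant. This strategy goes back to Schoen \cite{Sch1,Sch2} and was refined in \cite{SS}. The point here is to find families in which the extra Tate class is known to be algebraic, without losing a power of $\ell$.
\begin{itemize}
\item In case (a), the surfaces are base changes of $S$ to dihedral or multiquadratic covers of a moving curve. Root numbers force a Tate class in each non-trivial isotypic part, and Qiu's Gross--Zagier formula \cite{Qiu} shows that it is algebraic. The trivial isotypic part, which contains $H^2(\cl S)$, is avoided. The invariants are values of a tube map in the sense of Schnell \cite{Schn}, and we compute them on a reducible member. Large monodromy comes from the moment method of Larsen and Katz \cite{Ka}.
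\item In case (b), the surfaces are twisted squares $(\wt D\times\wt D)/K$ with $K=J_C[N]$. A $K$-equivariant endomorphism of the Jacobian of $\wt D$ which is killed by the norm of $K$ gives a cycle, whose invariant is the first-order term of the endomorphism along the augmentation ideal. To obtain such an endomorphism over an extension of $\F$ of degree prime to $\ell$, we determine enough of the integral monodromy group, starting from Janssen's theorem on vanishing lattices \cite{Ja}.
\item Cases (c) and (d) are reduced to (a) and (b) by correspondences.
\end{itemize}

\subsection*{Notation}
We write $\cl V=V\times_\F\cl\F$. Cohomology is continuous \'etale cohomology. A \emph{$\Zl$-divisor} is an element of $\on{Pic}\otimes\Zl$. On a smooth variety, the cycle map for $\Zl$-divisors has torsion-free cokernel, by the Kummer sequence. For $y$ in a module and a linear form $\phi$ on it, $y\otimes\phi$ is the endomorphism $v\mapsto\phi(v)y$.

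\section{Preliminaries}

\subsection{The group $Q(X)$}
Let $Q(X)$ be the group of geometrically trivial classes modulo the algebraic ones. Evaluation at $\Fr$ identifies $H^1(\F,M)$ with $M/(\Fr-1)M$. We therefore regard $Q(X)$ as a finite quotient of $H^3(\cl X,\Zl(2))$ on which $\Fr$ acts trivially. The next lemma is a reformulation of arguments of \cite[\S4]{Sc}; the norm argument in (a) is attributed there to Colliot-Th\'el\`ene.

\begin{lemma}\label{red}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a finite extension $\F'/\F$, the identity of $H^3(\cl X,\Zl(2))$ induces a surjection $Q(X_{\F'})\to Q(X)$.
\item If $g\colon Y\to\cl X$ is a morphism from a smooth projective surface, then $g_*H^1(Y,\Zl(1))$ maps to zero in $Q(X)$.
\item $Q(C\times S)$ is a quotient of $\big(H^2(\cl S,\Zl(1))/\on{NS}(\cl S)\otimes\Zl\big)\otimes H^1(\cl C,\Zl(1))$.
\item Suppose that a correspondence from $S'$ to $S$, defined over $\F'$, maps $H^2(\cl{S'},\Zl(1))$ onto $H^2(\cl S,\Zl(1))/\on{NS}(\cl S)\otimes\Zl$. If $Q(C_{\F'}\times S')=0$, then $Q(C\times S)=0$. This applies to a dominant rational map of degree prime to $\ell$.
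\end{enumerate}
\end{lemma}

\begin{proof}
On coinvariants, corestriction is the natural projection, and it is compatible with the norm of cycles. This gives (a). In (b) we may thus assume that $g$ is defined over $\F$. The geometrically trivial classes in degree $2$ on the surface are torsion, so they are classes of $\Zl$-divisors.

For (c), use the K\"unneth formula and apply (b) to $\{c\}\times\cl S$ and to the surfaces $\cl C\times Z$, where $Z$ is the normalization of a curve in $\cl S$. By weak Lefschetz, an ample $Z$ accounts for $H^3(\cl S)$. Part (d) follows from (a) and (c).
\end{proof}

By (a), we may enlarge $\F$ whenever finitely many objects need to be defined over it.

\subsection{Families of surfaces}\label{families}
Let $U$ be a smooth geometrically connected $\F$-variety, $\mathcal Y\to U$ a smooth projective family of possibly disconnected surfaces with geometric fibre $Y$, and $g\colon\mathcal Y\to X$ a morphism. The cone of the relative Gysin morphism has lisse cohomology sheaves. This gives an exact sequence of continuous $\pi_1(U)$-modules
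\[
H^1(Y,\Zl(1))\xrightarrow{g_*}H^3(\cl X,\Zl(2))\to\mathcal H\to H^2(Y,\Zl(1))\xrightarrow{g_*}H^4(\cl X,\Zl(2)).
\]
Let $w\in H^2(Y,\Zl(1))$ and $\gamma\in\pi_1(U)$ satisfy $g_*w=0$ and $\gamma w=w$. For a lift $\wt w\in\mathcal H$ of $w$, the element $(\gamma-1)\wt w$ comes from $H^3(\cl X,\Zl(2))$. By Lemma \ref{red}(b) it has a well-defined image
\[
\langle\gamma,w\rangle\in Q(X),
\]
which is a locally constant function of $(\gamma,w)$.

Suppose that $w$ comes from $z\in H^2(\mathcal Y_k,\Zl(1))$ for a point $\on{Spec}k\to U$. By the description of the Hochschild--Serre edge map in terms of extensions \cite[Lemmas 9.4 and 9.5]{Js}, the image of $g_*z$ in $H^1(k,Q(X))$ is, up to sign, the homomorphism $\gamma\mapsto\langle\gamma,w\rangle$. Together with Lemma \ref{red}(a), this gives:

\begin{lemma}\label{tube}
If $\gamma$ is a Frobenius element at a closed point $u\in U$ and $w$ is the class of a $\Zl$-divisor on $\mathcal Y_u$, then $\langle\gamma,w\rangle=0$.\qed
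\end{lemma}

\subsection{Heegner points}
We use the following consequence of the Gross--Zagier--Zhang formula over function fields of arbitrary characteristic \cite{Qiu}.

\begin{thm}[Qiu]\label{qiu}
Let $E$ be a non-isotrivial elliptic curve over a global function field $k$. Let $\varrho$ be either a quadratic character of the Galois group of $k$, or the irreducible representation induced from a finite order Hecke character $\chi$ of a separable quadratic extension $k'/k$, with $\chi$ trivial on the id\`eles of $k$. If $L(E,\varrho,s)$ has a simple zero at $s=1$, then $\varrho$ occurs in $E(k^{\rm sep})\otimes\mathbb C$.
\end{thm}

The first case is the Birch and Swinnerton-Dyer conjecture in analytic rank one, proved in \cite{Qiu}, applied to a quadratic twist of $E$. In the second case, the local root numbers determine an incoherent quaternion algebra whose modular curves parametrize $E$. The formula then expresses the height of the $\chi$-component of a CM point as a non-zero multiple of $L'(E,\varrho,1)$.

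\section{Non-isotrivial genus one fibrations}

The aim of this section is to prove the following result.

\begin{thm}\label{genus1}
If $f\colon S\to T$ is a genus one fibration with non-constant $j$-invariant, then $Q(C\times S)=0$.
\end{thm}

\subsection{The family}
Let $E$ be the Jacobian of the generic fibre and $\mathfrak n$ its conductor.

We may assume that $\deg\mathfrak n$ is odd. Indeed, suppose that it is even, and let $v$ be a pole of $j$, with conductor exponent $a_v$. By weak approximation there is a connected cover of $\cl T$, of degree $\nu\ge3$ prime to $\ell$, which is unramified over the bad places except for one point of ramification index $2$ over $v$, at which $E$ has multiplicative reduction. The new conductor has degree $\nu\deg\mathfrak n-2a_v+1$, which is odd, and Lemma \ref{red}(d) applies.

Let $\Sigma\subset T$ be the set of points over which $f$ is not smooth, and put $\mathcal F=R^1f_*\Ql$. This is the middle extension of a lisse sheaf of rank $2$ whose geometric monodromy is Zariski dense in $\on{SL}_2$. The quadratic space $H^1(\cl T,\mathcal F(1))$ has odd dimension $4g(T)-4+\deg\mathfrak n$. After enlarging $\F$, the points of $\Sigma$ are rational and $\Fr$ has determinant $1$ on this space. Then $E$ has root number $-1$ over $\F'(T)$ for every finite $\F'/\F$.

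Let $h$ be an ample class on $S$ and $S_t$ a smooth fibre. Fix a power $n>1$ of $\ell$ with $n\in(h\cdot S_t)\Zl$. Define a group $\Delta$ and an element $\sigma\in\Delta$ as follows:
\begin{itemize}
\item if $\ell=2$, then $\Delta$ is elementary abelian of order $n$ and $\sigma=1$;
\item if $\ell$ is odd, then $\Delta$ is dihedral of order $2n$ and $\sigma$ is a reflection.
\end{itemize}
The permutation representation on $\Delta/\langle\sigma\rangle$ is the sum of the trivial representation and of pairwise distinct orthogonal irreducible representations $\varrho$, say $m$ in number. Each $\varrho$ is a quadratic character if $\ell=2$, and is dihedral of dimension $2$ otherwise. In both cases
\begin{equation}\label{sign}
(-1)^{\dim\varrho}\det\varrho(\sigma)=-1 .
\end{equation}

Let $\Delta$ act on $C^n=C^{\Delta/\langle\sigma\rangle}$. Choose a smooth projective connected curve $\wt R$ with a free action of $\Delta$ and an equivariant map $\wt R\to C^n$ which is surjective on geometric fundamental groups. For example, take the inverse image of a general complete intersection curve in $(C^n\times\mathbb P)/\Delta$, where $\mathbb P$ is the projective space of a large multiple of the regular representation. Put $R'=\wt R/\langle\sigma\rangle$ and $R=\wt R/\Delta$. The coordinate fixed by $\sigma$, which we take to be the first one, gives $\alpha\colon R'\to C$.

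Fix a large odd integer $d$ and a large number of distinct rational points $t_1,\dots,t_e\in T\setminus\Sigma$. Let $U$ parametrize the smooth curves $\Gamma\subset T\times R$, transverse to $\Sigma\times R$, with
\[
\mathcal O(\Gamma)\simeq\mathcal O\Big(\sum t_j\Big)\boxtimes L\qquad\text{for some }L\in\on{Pic}^d_R .
\]
It is a dense open subset of a projective bundle over $\on{Pic}^d_R$. Let $\Gamma'\subset T\times R'$ and $\wt\Gamma\subset T\times\wt R$ be the inverse images of $\Gamma$. They are ample, hence connected. The surfaces $Y=S\times_T\Gamma'\subset S\times R'$ form a smooth family over $U$, and $\alpha$ defines $g\colon Y\to X$.

The Leray spectral sequence gives an orthogonal decomposition
\[
H^2(Y,\Ql(1))=\mathcal N\oplus H^1(\Gamma,\mathcal F(1))\oplus W,\qquad W\otimes\cl\Q_\ell=\bigoplus_\varrho W_\varrho,
\]
where $W_\varrho=H^1(\Gamma,\mathcal F(1)\boxtimes\varrho)$. Here $\mathcal N$ is spanned by $h$ and the components of the fibres, and $\pi_1(U)$ acts on it through a finite group. Grouping the $\varrho$ into Galois orbits writes $W$ as a sum of quadratic spaces over finite extensions of $\Ql$. Let $\mathbf{SO}(W)$ be the product of their special orthogonal groups.

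\begin{lemma}\label{open}
The image of $\pi_1(\cl U)$ in $\on{GL}(W)$ contains an open subgroup of $\mathbf{SO}(W)$.
\end{lemma}

\begin{proof}
It is enough to let $\Gamma$ vary with $L$ fixed. For an extension $\F_q$ of $\F$ and $x\in(T\times R)(\F_q)$, let $a(x)$ be the trace of the geometric Frobenius on $\mathcal F\boxtimes\bigoplus\varrho$ at $x$. These traces are integers. By Deligne's theorem, as $q\to\infty$,
\[
a(x)=O(q^{1/2}),\qquad\sum_xa(x)=O(q^{3/2}),\qquad\sum_xa(x)^2\sim mq^3 .
\]
For a uniformly random section $s$ of our line bundle over $\F_q$, any four of the events $s(x)=0$ are independent, and each has probability $1/q$. Hence the fourth moment of $q^{-1}\sum_{s(x)=0}a(x)$ tends to $3m^2$. When $s$ defines a point of $U$, this quantity is minus the trace of Frobenius on $W$.

Since $W$ is pure of weight $0$, the trace formula shows that the space of geometric invariants in $W^{\otimes4}$ has dimension at most $3m^2$. This is the dimension of the space of invariants of $\prod\on O(W_\varrho)$. By semisimplicity, the representations $\mathfrak{so}(W_\varrho)=\bigwedge^2W_\varrho$ of $\pi_1(\cl U)$ are therefore irreducible and pairwise non-isomorphic. So the Lie algebra of the Zariski closure of the geometric monodromy is a sum of some of the $\mathfrak{so}(W_\varrho)$.

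Each of them occurs. Indeed, take a member of the linear system with a single node $x\notin\Sigma\times R$. Its $H^1$ with coefficients in $\mathcal F(1)\boxtimes\varrho$ injects into $W_\varrho$ by specialization. It contains the stalk at $x$, which has weight $-1$. This is impossible for a sheaf of weight $0$ with finite geometric monodromy. Finally, a compact Zariski dense subgroup of a semisimple group over $\Ql$ is open.
\end{proof}

\begin{lemma}\label{approx}
Let $w\in H^2(Y,\Zl(1))$ have rational image in $\mathcal N\oplus W$. Let $\gamma\in\pi_1(U)$ fix $w$, and assume that $\det(-\gamma\mid W_\varrho)=-1$ for all $\varrho$. Then $(\gamma,w)$ is a limit of pairs $(\gamma_u,w_u)$, where $\gamma_u$ is a Frobenius element at a closed point $u$, $w_u$ is the class of a $\Zl$-divisor on $\mathcal Y_u$, and $g_*w_u=g_*w$.
\end{lemma}

\begin{proof}
Consider one of the quadratic spaces making up $W$, and let $v$ be the component of $w$ in it. We first approximate $(\gamma,v)$ by pairs $(\gamma',v')$ such that $\gamma'$ is orthogonal, $\gamma'v'=v'$, and $1$ is a simple eigenvalue of $\gamma'$.

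The determinant condition forces $\gamma$ to have a non-zero fixed vector, so it suffices to treat the case $v\neq0$. Take an anisotropic $v'$ close to $v$. The vectors $v'$ and $\gamma v'$ have the same norm and are close to $v$. Near a non-zero vector, the orbit maps of the special orthogonal group are submersions onto the level sets of the quadratic form. So a small change of $\gamma$ makes it fix $v'$. Its restriction to $v'^\perp$ then lies in the component of the orthogonal group containing $-1$. In that component, the elements without eigenvalue $1$ are dense. This gives $\gamma'$.

We do this in every factor. By Lemma \ref{open}, $\gamma'$ is realized by an element of $\pi_1(U)$ close to $\gamma$. By Chebotarev's theorem we find $\gamma_u$ as close to it as we wish. The eigenvalue $1$ of $\gamma_u$ on each $W_\varrho$ is still forced and still simple, and its eigenline varies continuously. We can therefore change the $W$-component of $w$ slightly to obtain a class $w_u\in H^2(Y,\Zl(1))$ with $\gamma_uw_u=w_u$ and $g_*w_u=g_*w$. Indeed, both equalities hold rationally, because $\gamma_u=\gamma$ on $\mathcal N$ and $W$ has no geometric coinvariants. They hold integrally because a sufficiently small torsion element is zero.

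Each function $L(E/\F(\Gamma_u),\varrho,s)$ has a simple zero at $s=1$. By Theorem \ref{qiu}, the $m$-dimensional space $W^{\gamma_u}$ is spanned by classes of points of $E$ over the function field of $\Gamma'_u$. A multiple of such a point is represented by a divisor on $\mathcal Y_u$. So a multiple of $w_u$ is the class of a $\Zl$-divisor, and hence so is $w_u$.
\end{proof}

\subsection{Proof of Theorem \ref{genus1}}
Let $y\in H^2(\cl S,\Zl(1))$. By the choice of $n$ there is $c\in\Zl$ such that $y'=ch-ny$ has degree zero on the fibres. Lift $y'$ to $\wt y\in H^2_c(S^\circ,\Zl(1))$, where $S^\circ=\cl S\setminus f^{-1}\{t_1,\dots,t_e\}$.

Put $k_0=\cl\F(R')$ and $k=k_0(\!(\varpi)\!)$. Let $x_1\in R'(k_0)$ be the generic point, and choose $x_2,\dots,x_d\in R'(\cl\F)$ such that the images $r_i\in R$ of the $x_i$ are distinct. Deform the curve
\[
\Gamma_0=T\times(r_1+\dots+r_d)+(t_1+\dots+t_e)\times R
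\]
in its linear system, over $k_0[\![\varpi]\!]$, to a point of $U(k)$. The surface $Y_k$ specializes to a divisor $Y_0\subset(S\times R')_{k_0}$, in which each $S^\circ\times\{x_i\}$ is open. Let $\wt y_i$ be the extension by zero of $\wt y$ from this open set, and put
\[
z_0=y|_{Y_0}+\sum_{i=1}^d\wt y_i\in H^2(Y_0,\Zl(1)).
\]
By proper base change, $z_0$ extends over $k_0[\![\varpi]\!]$. We get $z\in H^2(Y_k,\Zl(1))$, whose geometric class $w$ is fixed by $\on{Gal}_k$.

The trace of $z_0$ along the \'etale cover $Y_0\to S\times_T\Gamma_0$ is the restriction of $ny+y'=ch$. So $w$ has no component in $H^1(\Gamma,\mathcal F(1))$; that is, its rational image lies in $\mathcal N\oplus W$.

The Gysin map of a relative Cartier divisor commutes with base change. Hence $g_*z$ is the pullback to $k$ of
\begin{equation}\label{gysin}
(1\times\alpha)_*\Big(y\cup[Y_0]+\sum_iy'\times[x_i]\Big)\in H^4(X_{k_0},\Zl(2)).
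\end{equation}
Its geometric class is $dc\,h\times[\mathrm{pt}]$ plus a multiple of $[\mathrm{pt}]\times[C]$. Adjoin to our family the constant surfaces $S\times\{\mathrm{pt}\}$ and $S_t\times C$, and add constant $\Zl$-divisors on them to $w$, so as to obtain a class $w^\sharp$ with $g_*w^\sharp=0$. By \S\ref{families}, the map
\[
\lambda\colon\on{Gal}_k\to Q(X),\qquad\gamma\mapsto\langle\gamma,w^\sharp\rangle,
\]
is a homomorphism, and it is computed by \eqref{gysin}. If $\gamma$ acts trivially on $\cl\F(\wt R)$ and has image $(a_1,\dots,a_n)$ in $H_1(\cl C,\Zl)^n=H^1(\cl C,\Zl(1))^n$, then
\[
\pm\lambda(\gamma)=y\otimes(a_1+\dots+a_n)+y'\otimes a_1 .
\]
All tuples occur, and $n\geq2$. So the image of $\lambda$ contains that of $y\otimes H^1(\cl C,\Zl(1))$. By Lemma \ref{red}(c), it remains to prove that $\lambda=0$.

The image of $\on{Gal}_k$ in $\Delta$ is $\langle\sigma\rangle$, and the elements mapping to $\sigma$ generate $\on{Gal}_k$. Let $\gamma$ be such an element. We check the determinant condition of Lemma \ref{approx}.

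By Hensel's lemma, $\gamma$ fixes the $d$ points of $\Gamma$ over each point of $\Sigma$. It acts through $\sigma$ on the fibre of $\wt\Gamma$ over one of them, and trivially on the fibres over the others. The same is true of any Frobenius element $\gamma_u$ close to $\gamma$. In particular, all bad places split in $\Gamma_u$, so $E$ has root number $(-1)^d=-1$ over $\F(\Gamma_u)$. The product formula for root numbers and the formula for an unramified twist \cite{De} give
\[
\det(-\gamma\mid W_\varrho)=\det(-\gamma_u\mid W_\varrho)=(-1)^{\dim\varrho}\det\varrho(\sigma)^{\deg\mathfrak n}.
\]
This equals $-1$, by \eqref{sign} and because $\deg\mathfrak n$ is odd. Lemmas \ref{approx} and \ref{tube}, with the local constancy of $\langle\ ,\ \rangle$, now show that $\lambda(\gamma)=0$.\qed

\section{Cyclic quotients of products of curves}

The aim of this section is to prove the following result.

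\begin{thm}\label{cyclic}
Let $G$ be a cyclic group whose order $n\geq1$ is a power of $\ell$. Let it act faithfully on curves $B_1,B_2$, with fixed points $o_1,o_2$, and let $S$ be the minimal resolution of $(B_1\times B_2)/G$. Then $Q(C\times S)=0$.
\end{thm}

We may assume that $J=J_C$ is non-zero. We identify $H^1(\cl C,\Zl(1))$ with $T_\ell J$.

\subsection{Reduction to a single curve}
Put
\[
\Lambda=\big(H^1(\cl B_1,\Zl)\otimes H^1(\cl B_2,\Zl(1))\big)^G,
\]
and let $\theta$ denote pullback along the rational map $B_1\times B_2\dashrightarrow S$.

\begin{lemma}\label{lattice}
The group $H^3(\cl S,\Zl)$ is torsion-free, and $\theta$ induces a surjection $H^2(\cl S,\Zl(1))\to\Lambda$ with kernel contained in $\on{NS}(\cl S)\otimes\Zl$. Hence $Q(X)$ is a quotient of $H^1(\F,\Lambda\otimes T_\ell J)$.
\end{lemma}

\begin{proof}
The point $o_1$ gives a section of $S\to B_2/G$. So $H_1(\cl S,\Zl)$ is generated by the homology of this section and of any one fibre. The fibre over $o_2$ consists of $B_1/G$ and trees of rational curves. Using the two projections, we get $H_1(\cl S)=H_1(\cl B_1/G)\oplus H_1(\cl B_2/G)$, which is torsion-free. Poincar\'e duality gives the first assertion.

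The cohomology of $\cl B_1\times\cl B_2$ relative to $(o_1\times\cl B_2)\cup(\cl B_1\times o_2)$ starts in degree $2$, with $H^1\otimes H^1$. So every element of $\Lambda$ lifts to $G$-equivariant cohomology, and defines a class on the complement of the exceptional curves in $\cl S$. This class extends to $\cl S$, because these curves form rational trees. The kernel is rationally spanned by the exceptional curves and two fibres, so it lies in $\on{NS}(\cl S)\otimes\Zl$.
\end{proof}

We now introduce an auxiliary group $\mu$ of roots of unity, of prime order $r$. It will make the relevant monodromy groups linear rather than symplectic. We take $r$ to be a prime factor of $(\ell^k-1)/(\ell-1)$ for a large prime $k$, so that $\ell$ has order $k$ modulo $r$.

Let $\epsilon\in\Zl[\mu]$ be a primitive idempotent with augmentation $0$, and let $\bar\epsilon$ be its image under inversion. Since $k$ is odd, $\epsilon\bar\epsilon=0$. The ring $O=\epsilon\Zl[\mu]$ is unramified of degree $k$ over $\Zl$. If $G\times\mu$ acts on a curve $B$, we put
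\[
M=\epsilon H^1(\cl B,\Zl),\qquad\mathfrak E=\on{End}_{G\times\mu}(M).
\]
Poincar\'e duality identifies $\on{End}(M)$ with $M\otimes\bar\epsilon H^1(\cl B,\Zl(1))$.

\begin{lemma}\label{curveB}
For $k$ large, and after enlarging $\F$, there are a smooth projective connected curve $B$ with a faithful action of $G\times\mu$, and $G$-equivariant maps $b_i\colon B\to B_i$, such that $b_*=b_{1*}\otimes b_{2*}\colon\mathfrak E\to\Lambda$ is surjective.
\end{lemma}

\begin{proof}
Let $G$ act on $\mathbb P^1$ through a faithful character. By Riemann--Roch and Dirichlet's theorem, there is an equivariant map $\varphi_i\colon B_i\to\mathbb P^1$, of large prime degree, whose only pole is $o_i$ and which has a critical value in $\mathbb G_m$. Rescale $\varphi_2$ and take $r$ large. Then the $2r$ covers $\zeta\varphi_i$, for $\zeta\in\mu$, have pairwise disjoint branch loci in $\mathbb G_m$.

Their fibre product is irreducible. Indeed, the inertia groups at the branch points in $\mathbb G_m$ of one cover act trivially on the other covers. They generate a non-trivial normal subgroup of its monodromy group, which is transitive because the degree is prime. Let $B$ be the normalization of the fibre product. The group $G\times\mu$ acts on it, with $\mu$ permuting the factors. Let $b_i$ be the projection to the factor $\varphi_i$; its degree is prime to $\ell$.

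For $\zeta\ne1$, the endomorphism $b_{i*}\zeta b_i^*$ of $H^1(\cl B_i)$ factors through $H^1(\mathbb P^1)=0$. So for $y\in\Lambda$, the element $\sum_\zeta(\zeta\epsilon b_1^*\otimes\zeta\bar\epsilon b_2^*)y$ of $\mathfrak E$ maps to $\deg(b_1)\deg(b_2)(k/r)\,y$. This is a unit multiple of $y$.
\end{proof}

\subsection{Twisted squares}
Put $T=B/(G\times\mu)$, and let $\Sigma\subset T$ be a non-empty finite set containing the branch locus. Choose a curve $R$, a map $\alpha\colon R\to J$ which is surjective on $H_1(-,\Zl)$, and two distinct rational points $c_0,c_1\in\alpha^{-1}(0)$. A suitable cover of $C$ of degree prime to $\ell$ will do. We enlarge $\F$ for the last time, so that $\Fr$ acts trivially on $\mathfrak E/n$ and on $J[n]$.

Choose a power $N_0>1$ of $\ell$ which kills the finite groups $H^1(\F,\mathfrak E\otimes T_\ell J)$ and $H^1(\F,T_\ell J)$. Put $N=nN_0$ and $K=J[N](\cl\F)$. Let $I\subset\Zl[K]$ be the augmentation ideal, so that $I/I^2=K$, and let $\mathrm N_K$ be the norm element. Multiplication by $N$ on $T_\ell J$ gives a connecting map
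\[
\partial\colon(\mathfrak E\otimes K)^{\Fr}\to H^1(\F,\mathfrak E\otimes T_\ell J).
\]

\begin{lemma}\label{lift}
Every element of $H^1(\F,\mathfrak E\otimes T_\ell J)$ has the form $\partial x$, where $x$ has a lift $\wt x\in\mathfrak E\otimes I$ with $(\Fr-1)\wt x\in n\,\mathfrak E\otimes I^2$.
\end{lemma}

\begin{proof}
Represent the element by $a\in\mathfrak E\otimes T_\ell J$, and let $x'$ be the reduction modulo $N$ of $N_0(\Fr-1)^{-1}a$. Then $x=nx'$ is invariant and $\partial x$ is the class of $a$. A lift $\xi\in\mathfrak E\otimes I$ of $x'$ satisfies
\[
(\Fr-1)\xi\equiv\sum_jh_j\otimes([k_j]-1)\pmod{\mathfrak E\otimes I^2},\qquad h_j\in\mathfrak E,\quad k_j\in J[n].
\]
By the choice of $N_0$, we have $k_j=(\Fr-1)k_j'$ with $k'_j\in K$. The element $\lambda_j=n-\sum_{i<n}[k_j]^i$ of $I$ is fixed by $\Fr$, and $\lambda_j([k_j]-1)=n([k_j]-1)$. Therefore
\[
(\Fr-1)\big(\lambda_j([k'_j]-1)\big)=n[k_j']([k_j]-1)\equiv n([k_j]-1)\pmod{nI^2}.
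\]
As $\Fr$ is trivial on $\mathfrak E/n$, we can take $\wt x=n\xi-\sum_jh_j\otimes\lambda_j([k_j']-1)$.
\end{proof}

Let $\wt R\to R$ be the pullback of $[N]\colon J\to J$ along $\alpha$, with its map $\wt\alpha\colon\wt R\to J$. It is geometrically connected. Let $\Gamma\subset T\times R$ be a smooth ample curve transverse to $\Sigma\times R$. Its inverse images $D\subset B\times R$ and $\wt D\subset B\times\wt R$ are smooth and geometrically connected. Put
\[
V=\epsilon H^1(\wt D_{\cl\F},\Zl),\qquad A=O[G\times K].
\]
Then $V$ is an $A$-module. Let $j\colon M\to V$ and $\on{tr}\colon V\to M$ be the pullback and the trace.

The group $K$ acts freely on $\wt D$, and $\epsilon$ kills $H^0$ and $H^2$. So $V$ is free over $\Zl[K]$, and $V/IV=\epsilon H^1(\cl D,\Zl)$. Consequently, a $K$-linear endomorphism $e$ of $V$ with $\mathrm N_Ke=0$ lies in $I\on{End}_K(V)$. Its class modulo $I^2$ is an element of $\on{End}(V/IV)\otimes K$. Composing with pullback and trace for $D\to B$, we obtain
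\[
\tau(e)\in\on{End}(M)\otimes K .
\]

\begin{prop}\label{AJ}
Suppose that $\Gamma$ is defined over a finite extension $\F'$ of $\F$. Let $e\in\on{End}_A(V)$ commute with the Frobenius of $\F'$, with $\mathrm N_Ke=0$ and $\tau(e)=x\in(\mathfrak E\otimes K)^{\Fr}$. Then there is a geometrically trivial algebraic class on $X_{\F'}$ whose image in $H^1(\F',\Lambda\otimes T_\ell J)$ is the restriction of $b_*\partial x$.
\end{prop}

\begin{proof}
Let $Y=(\wt D\times\wt D)/K$, for the diagonal action, and let $Y_0=D\times D$ and $Z=B\times B\times J$. Define $Y\to Z$ and $Y_0\to Z$ by the projections to $B\times B$, together with $\wt\alpha(x_1)-\wt\alpha(x_2)$ and $\alpha(x_1)-\alpha(x_2)$ respectively. Then $Y\to Y_0$ is the pullback of $1\times1\times[N]\colon Z\to Z$. The group $\mu\times\mu$ acts on this square. In the first two steps we apply the idempotent $\epsilon\otimes\bar\epsilon$ to all groups.

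\emph{Step 1: the divisor.} Let $Y^\circ$ be the quotient by the diagonal action of $G\times K$ of the locus in $\wt D\times\wt D$ where this action is free. The complement of that locus is finite. The part of the geometric cohomology of $\wt D\times\wt D$ that we consider is $\on{End}(V)$, concentrated in degree $2$. By Hochschild--Serre, $e$ comes from a unique class in $H^2(Y^\circ,\Zl(1))$. By Tate's theorem \cite{Ta}, a multiple of this class is the class of a $\Zl$-divisor, and hence so is the class itself. We obtain a $\Zl$-divisor on $Y$ which descends to $Y^\circ$.

\emph{Step 2: its class on $Z$.} We use geometric homology, twisted by $\Zl(-1)$. We have
\[
H_2(Y)=\on{End}_K(V),\quad H_2(Y_0)=\on{End}(V/IV),\quad H_{2+i}(Z)=\on{End}(M)\otimes{\textstyle\bigwedge^i}T_\ell J .
\]
The other homology groups of $Y$ and $Y_0$ vanish, and $H_2(Y)\to H_2(Y_0)$ is reduction modulo $I$. Thus $e$ maps to zero in $H_2(Y_0)$ and in $H_2(Z)$. Lift it to $\wt e$ in the relative group $H_3(Z,Y)$. The image of $\wt e$ in $H_3(Z,Y_0)$ comes from a unique $\nu\in H_3(Z)$. Since $[N]$ acts as $N$ on $H_3(Z)$, the class of our cycle in $H^1(\F',H_3(Z))$ is represented by
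\[
(\Fr_{\F'}-1)\wt e=N^{-1}(\Fr_{\F'}-1)\nu .
\]

To compute $\nu$ modulo $N$, let $\mathcal I$ be the kernel of the trace $[N]_*\Zl\to\Zl$ on $J$. The long exact sequences give
\[
H_2(Y_0,\mathcal I)=I\on{End}_K(V),\qquad H_2(Z,\mathcal I)=H_3(Z)/N=\on{End}(M)\otimes K .
\]
Comparing the two connecting homomorphisms shows that the map from the first group to the second sends $e$ to $\pm\nu$. On the other hand, $\mathcal I$ has the constant quotient $K$, and $H_0(J,\mathcal I)\to H_0(J,K)$ is an isomorphism. So the same map is $\tau$. Hence $\nu\equiv\pm x$, and the class of our cycle is $\pm\partial x$.

\emph{Step 3: descent to $X$.} Push the divisor on $Y^\circ$ to $((B_1\times B_2)/G)\times J$, and take its strict transform in $S\times J$. Apply the normalized Poincar\'e correspondence from $J$ to $C$. We get $z\in CH^2(X_{\F'})\otimes\Zl$, whose geometric class lies in $H^3(\cl S)\otimes H^1(\cl C)$.

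By Step 2, $\theta(z)$ is geometrically trivial, with class $\pm b_*\partial x$. Since $H^3(\cl S)$ is torsion-free, $\theta$ is injective on it, so $z$ is geometrically trivial. Finally, $H^1(\F',\Lambda\otimes T_\ell J)$ injects into $H^1(\F',H^1(\cl B_1)\otimes H^1(\cl B_2)(1)\otimes T_\ell J)$, because the quotient of the coefficient modules is torsion-free of weight $-1$.
\end{proof}

\subsection{Monodromy}
Consider a reduced curve over $\F$ of the form
\[
\Gamma_0=T\times(c_0+c_1+\dots+c_d)+(t_1+\dots+t_e)\times R,
\]
where the $c_i$ and the $t_j\notin\Sigma$ are closed points. Let $s_0$ be its equation. Let $\mathbb A$ be the affine space of sections of $\mathcal O(\Gamma_0)$ which agree with $s_0$ on $\Sigma\times R$, and let $U\subset\mathbb A$ be the locus of smooth curves. Taking many points makes $\mathcal O(\Gamma_0-\Sigma\times R)$ as ample as we like. The group $\pi_1(U)$ acts on $V$, and $\pi_1(\cl U)$ acts $A$-linearly. Put
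\[
V_0=\ker(\on{tr}),\qquad V_0^*=\{\phi\in\on{Hom}_A(V,A):\phi j=0\}.
\]
A \emph{frame} on a free $A$-module $\bF$ is a pair of $A$-linear maps $a\colon\bF\to V$ and $b\colon V\to\bF$ with $ba=1$, $\on{tr}\circ\,a=0$ and $bj=0$. It is \emph{disjoint} from a vector $v$ if $bv=0$, and from a linear form $\phi$ if $\phi a=0$.

\begin{prop}\label{mono}
Fix an integer $\beta$. If $d$ and $e$ are large enough, then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for any $\beta$ vectors and $\beta$ linear forms, there is a frame of rank $\beta$ disjoint from them;
\item the image of $\pi_1(\cl U)$ in $\on{Aut}(V)$ contains every transvection $1+y\otimes\phi$ with $y\in V_0$, $\phi\in V_0^*$ and $\phi(y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $\cl\F$ and trivialize $\Zl(1)$. Put $\Pi=G\times\mu\times K$ and $H=H^1(\wt D,\Zl)$, and let $\mathcal G\subset\on{Aut}(H)$ be the monodromy group. For $x\in H$, define the $\Zl[\Pi]$-linear form $x^*(v)=\sum_{g\in\Pi}(v\cdot gx)\,g$.

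\emph{Step 1: vanishing cycles.} All members of $\mathbb A$ are smooth along $\Sigma\times R$. The discriminant is irreducible, and its generic member has a single node. By the Picard--Lefschetz formula, inertia there acts through the powers of $T_\delta=1+\delta\otimes\delta^*$, where $\delta$ is the vanishing cycle of one of the $|\Pi|$ nodes of $\wt D$. The variety of pairs formed by a singular member and a singular point of $\wt D$ is an affine bundle over an open subset of $B\times\wt R$, so it is irreducible. Hence all vanishing cycles are conjugate under $\mathcal G$ up to sign. Let $H_{\rm van}$ be their $\Zl$-span; it is stable under $\Pi$.

At the generic point of the hyperplane at infinity of $\mathbb A$, the curve $\Gamma$, marked by $\Gamma\cap(\Sigma\times R)$, has semistable reduction. Its limit is the union of $\Sigma\times R$ and a transverse smooth curve avoiding the marked points. As $|\Pi|$ is prime to $p$, the action on $H$ is tame there; see \cite{Ki}. Affine space has no non-trivial cover which is tame at infinity. So the $T_\delta$ generate $\mathcal G$ topologically.

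\emph{Step 2: $\epsilon H_{\rm van}=V_0$, and $x\mapsto x^*|_V$ maps $\bar\epsilon H_{\rm van}$ onto $V_0^*$.} By duality, the second assertion is the first one for $\bar\epsilon$. Vanishing cycles have trace zero. By Step 1 and duality, it suffices to show that a $\mathcal G$-invariant class in $\bar\epsilon H^1(\wt D,\Z/\ell^i)$ comes from $B$.

Since $\bar\epsilon$ kills $H^0(\wt D)$, the class extends to the total space over $U$. Let $B'\subset B$ be the complement of the inverse image of $\Sigma$. The part of the total space over $\mathbb A$ which lies over $B'\times\wt R$ is an affine bundle over $B'\times\wt R$. In it, the divisor over the discriminant is irreducible, by Bertini's theorem applied to the members singular at a given point. So $\mu$ acts trivially on the group of residues along this divisor, and our class has residue zero. It therefore comes from $\bar\epsilon H^1(B'\times\wt R)=\bar\epsilon H^1(B')$. It is unramified on $B$, because $\wt D\to B$ is \'etale over $B\setminus B'$.

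\emph{Step 3: a local subgroup.} Fix large coprime integers $a,b$ prime to $p$. Consider the projective curves $\Phi_u$, with one point at infinity, given by
\[
X^a+Y^b+\sum_{bi+aj<ab}u_{ij}X^iY^j=0 .
\]
Over $\mathbb C$, their $H^1$ is the Milnor lattice of the singularity $X^a+Y^b$. It is unimodular and spanned by vanishing cycles. By Janssen's theorem (\cite{Ja}; see also \cite{Be}), the monodromy group is the stabilizer in the symplectic group of a quadratic refinement $q$ of the intersection form modulo $2$, and $q=1$ on vanishing cycles. In characteristic $p$, the monodromy group on $L=H^1(\Phi_u,\Zl)$ contains the closure of this group. To see this, lift a Morse polynomial of the above form to the Witt vectors, vary its constant term, and use specialization of the tame fundamental group.

Choose a member of $\mathbb A$ with the singularity $X^a+Y^b$ at one point and no other singularity. Deform it by sections with local expansions $u_{ij}\varpi^{ab-bi-aj}X^iY^j$, up to terms of high order. Blow up $(X,Y,\varpi)$ with weights $(b,a,1)$; compare \cite{Ha}. At $\varpi=0$ we obtain the normalization of the singular member, with the tail $\Phi_u$ attached at one point. The limit of $\wt D$ is then of compact type, with $|\Pi|$ such tails, so $H$ stays lisse at $\varpi=0$.

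It follows that $L\otimes\Zl[\Pi]$ is an orthogonal direct summand of $H$. Moreover $\mathcal G$ contains the above group, acting on $L$, and acting trivially on the orthogonal complement. A node of the tail persists along a divisor not contained in $\varpi=0$. So the vanishing cycles in $L$ are vanishing cycles in the sense of Step 1, and $L\subset H_{\rm van}$.

Choose dual isotropic summands $L_+,L_-\subset L$ of rank $\frac12\on{rk}L-1$ on which $q$ vanishes. (For odd $\ell$, conditions on $q$ are void.) A \emph{pair} will mean $(\mathsf e,\mathsf f)\in L_+\times L_-$ with $\mathsf e\cdot\mathsf f=1$. It \emph{avoids} $x\in H$ if $x^*(\mathsf e)=x^*(\mathsf f)=0$. This is at most $|\Pi|$ linear conditions on each of $\mathsf e$ and $\mathsf f$. Since $\on{rk}L$ can be taken arbitrarily large compared with $\beta|\Pi|$, there are many mutually orthogonal pairs avoiding any bounded number of elements. The vectors $\epsilon\mathsf e$ and the forms $\mathsf f^*|_V$ then give (a).

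\emph{Step 4: proof of \textup{(b)}.} Call $x\in H$ \emph{good} if there are a pair avoiding $x$ and an element $c\in\Zl[\Pi]$ such that
\[
E(\mathsf e,x,c)=1+x\otimes\mathsf e^*+\mathsf e\otimes x^*+c\,\mathsf e\otimes\mathsf e^*\in\mathcal G .
\]
The same then holds for every pair avoiding $x$. Indeed, two such pairs are orthogonal to a third one avoiding $x$, and two orthogonal pairs are exchanged by an element of the local subgroup which fixes $x$.

We have $E(\mathsf e,x,c)E(\mathsf e,x',c')=E(\mathsf e,x+x',c+c'+x^*(x'))$. So the good elements form a $\Zl$-submodule. If a pair avoids both $x$ and $\delta$, then $T_\delta$ conjugates $E(\mathsf e,x,c)$ into $E(\mathsf e,T_\delta x,c)$. By Step 1, the submodule is therefore stable under $\mathcal G$. It contains the vanishing cycles $\delta\in L$, since $q(\delta+\mathsf e)=1$ and $T_{\delta+\mathsf e}T_\delta^{-1}=E(\mathsf e,\delta,1)$. Thus every element of $H_{\rm van}$ is good.

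Now restrict to $V$, and take $x$ in $\epsilon H_{\rm van}$ or in $\bar\epsilon H_{\rm van}$. As $\epsilon\bar\epsilon=0$, one of the two middle terms of $E(\mathsf e,x,c)$ vanishes on $V$. By Step 2, for $y\in V_0$, $\phi\in V_0^*$ and a pair avoiding them, $\mathcal G|_V$ contains elements
\[
1+y\otimes\mathsf e^*+c_1\,\mathsf e\otimes\mathsf e^*,\qquad1+\mathsf e\otimes\phi+c_2\,\mathsf e\otimes\mathsf e^* .
\]
Their commutator is $1\pm\phi(y)\,\mathsf e\otimes\mathsf e^*$. Taking $y$ and $\phi$ from a second pair, $\phi(y)$ can be any element of $A$. So we may always take $c_1=c_2=0$. Conjugating by the local element $(\mathsf e,\mathsf f)\mapsto(\mathsf f,-\mathsf e)$, we also get $1+\mathsf f\otimes\phi\in\mathcal G|_V$. If $\phi(y)=0$, the commutator of $1+y\otimes\mathsf e^*$ and $1+\mathsf f\otimes\phi$ is $1\pm y\otimes\phi$.
\end{proof}

\subsection{An endomorphism commuting with Frobenius}

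\begin{prop}\label{endo}
Let $x$ be as in Lemma \ref{lift}. For $d$ and $e$ large, there are $\gamma\in\pi_1(U)$ lifting $\Fr$, and $\eta\in\on{End}_A(V)$ commuting with $\gamma$, such that
\[
\mathrm N_K\eta=0,\qquad\tau(\eta)=x,\qquad\eta^2=n|K|\,\eta .
\]
\end{prop}

\begin{proof}
Put $\bM=M\otimes\Zl[K]$, and consider the free $A$-modules $\bF_1=A\otimes_OM$ and $\bF_2=A\otimes_OI\bM$. Define $A$-linear maps
\[
\bM\xrightarrow{\ \Phi\ }\bF_1\xrightarrow{\ \Xi\ }\bF_2\xrightarrow{\ \Psi\ }I\bM
\]
by $\Phi(m)=\sum_{g\in G}g\otimes g^{-1}m$ and $\Xi(1\otimes m)=1\otimes(|K|-\mathrm N_K)m$ for $m\in M$, and by letting $\Psi$ be multiplication. They commute with $\Fr$, and $\Psi\Xi\Phi=n(|K|-\mathrm N_K)$. Every $A$-linear map from $\bM$ to a free module factors through $\Phi$, and so does multiplication by $n$. Every map from a free module to $I\bM$ factors through $\Psi$. We shall construct $\eta$ as a composite $V\to I\bM\subset\bM\to V$.

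\emph{Step 1: maps from the reducible member.} Choose an $\F[\![\varpi]\!]$-point of $\mathbb A$ with special point $s_0$ and generic point in $U$. Let $\gamma_0$ be a lift of $\Fr$ to the Galois group of $\F(\!(\varpi)\!)$. Let $B^\circ\subset\cl B$ be the complement of the points over the $t_j$. The special fibre of $\wt D$ contains two disjoint smooth open subsets $B^\circ\times K$, lying over $c_0$ and $c_1$. They give Galois-equivariant maps
\begin{equation}\label{two}
\epsilon H^1_c(B^\circ)\otimes\Zl[K]\longrightarrow V\longrightarrow\epsilon H^1(B^\circ)\otimes\Zl[K]
\end{equation}
whose composite is zero.

The group $G\times\mu$ acts freely on $\cl B\setminus B^\circ$. So the kernel of $\epsilon H^1_c(B^\circ)\to M$ and the cokernel of $M\to\epsilon H^1(B^\circ)$ are free $O[G]$-modules. Free modules are both projective and injective among $O[G]$-lattices, so both maps split. Combining the splittings with \eqref{two} gives $A$-linear maps $s\colon\bM\to V$ and $s'\colon V\to\bM$. The composite $\on{tr}\circ\,s$ is the augmentation, and $s'j(m)=\mathrm N_Km$. Put $p_0=\wt xs'\colon V\to I\bM$.

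We claim that
\begin{equation}\label{defect}
\gamma_0s\Fr^{-1}=s+P\Phi,\qquad\Fr\,p_0\gamma_0^{-1}=p_0+\Psi P'.
\end{equation}
Here $P\colon\bF_1\to V_0$ factors through the first map of \eqref{two}, while $P'\colon V\to\bF_2$ factors through the second and satisfies $P'j=0$.

The first equality holds because two splittings differ by a map to the free kernel. Similarly, the change in $s'$ factors through the free cokernel, which accounts for part of $P'$. The remaining part is $((\Fr-1)\wt x)s'$. By Lemma \ref{lift}, it is a sum of terms $\lambda\,(nh)\,\lambda's'$ with $\lambda,\lambda'\in I$ and $h\in\mathfrak E$. Here $nh$ factors through $\bF_1$, and $\lambda's'j=0$. This proves \eqref{defect}. By \eqref{two}, both $p_0$ and $P'$ vanish on the images of $s$ and $P$.

\emph{Step 2: an equivariant frame.} The maps $s,P,p_0,P'$ are described by a set $\mathcal D$ of vectors and linear forms whose size is bounded independently of $\Gamma_0$. We take $\beta$ in Proposition \ref{mono} large compared with this bound and with the rank of $\bF=\bF_1\oplus\bF_2$.

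Choose a frame $(a,b)$ on $\bF$ disjoint from $\mathcal D$ and $\gamma_0^{-1}\mathcal D$. Then $(\gamma_0a\Fr^{-1},\Fr\,b\gamma_0^{-1})$ is also a frame disjoint from $\mathcal D$. Choose a third frame disjoint from these two and from $\mathcal D$. For mutually disjoint frames $(a',b')$ and $(a'',b'')$, the automorphism
\[
(1+a''b')(1-a'b'')(1+a''b')
\]
carries the first to the second. It fixes everything disjoint from both, and it is a product of transvections as in Proposition \ref{mono}(b). Multiplying $\gamma_0$ by two such elements, we obtain a lift $\gamma_1$ of $\Fr$ which satisfies \eqref{defect} and for which $\gamma_1a=a\Fr$ and $b\gamma_1=\Fr\,b$.

\emph{Step 3: conclusion.} Write $a=(a_1,a_2)$ and $b=(b_1,b_2)$, and set
\[
\iota=s+a_1\Phi+a_2\Xi\Phi,\qquad p_1=p_0+\Psi b_2,\qquad v=1-Pb_1+a_2P'.
\]
The element $v$ is a product of commuting transvections, so it comes from $\pi_1(\cl U)$. The disjointness relations give
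\[
v(\iota+P\Phi)=\iota,\qquad p_1v=p_1+\Psi P',\qquad p_1\iota=n(|K|-\mathrm N_K).
\]
Hence $\gamma=v\gamma_1$ satisfies $\gamma\iota=\iota\Fr$ and $p_1\gamma=\Fr\,p_1$. So $\eta=\iota p_1$ commutes with $\gamma$, and $\mathrm N_K\eta=0$ and $\eta^2=n|K|\eta$. Since $\on{tr}\circ\,a=0$ and $bj=0$, the terms involving the frame do not contribute to $\tau$. Thus $\tau(\eta)=\tau(s\wt xs')=x$.
\end{proof}

\subsection{Proof of Theorem \ref{cyclic}}
Let $x$, $\gamma$ and $\eta$ be as in Proposition \ref{endo}. We deform $\eta$ to an endomorphism commuting with the Frobenius of a closed point.

Write $IV\otimes\Ql=V_1\oplus V_2$, where $V_1$ is the image of $\eta$ and $V_2$ is its kernel on this space. Let $m$ be the order of $\Fr$ on $K$, so that $\gamma^m$ is $A$-linear.

We may assume that $\gamma^m$ has disjoint spectra on $V_1$ and $V_2$. Indeed, we may multiply $\gamma$ by transvections supported on $V_2$, since these commute with $\eta$. By Proposition \ref{mono}(b), those which come from $\pi_1(\cl U)$ generate a Zariski dense subgroup of $\prod_\chi\on{SL}(V_{2,\chi})$, where the $V_{2,\chi}$ are the eigenspaces of $G\times\mu\times K$ over $\cl\Q_\ell$. These eigenspaces have dimension at least $2$, by Proposition \ref{mono}(a), and $\gamma$ permutes them. On each orbit, the first return map can be changed into any matrix with the same determinant. So the disjointness of the spectra is a non-empty Zariski open condition, as required.

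By Chebotarev's theorem, choose a closed point $u\in U$, of degree $\equiv1\pmod{\ell m}$, with a Frobenius element $\gamma_u$ very close to $\gamma$. By Hensel's lemma, $\gamma_u^m$ has a spectral projector $\pi_u$ on $IV\otimes\Ql$ which is close to the projector onto $V_1$. It commutes with $\gamma_u$ and with $A$. Extend it by zero on $V^K\otimes\Ql$. Then $\eta_u=n|K|\pi_u$ is close to $\eta$. So it preserves $V$, and $\tau(\eta_u)=x$.

Apply Proposition \ref{AJ} to $\eta_u$ and take the norm to $\F$. We find that $\deg(u)\,b_*\partial x$ maps to zero in $Q(X)$, and $\deg(u)$ is prime to $\ell$. By Lemmas \ref{lattice}, \ref{curveB} and \ref{lift}, the classes $b_*\partial x$ generate $Q(X)$.\qed

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{fixed}
Let a non-trivial cyclic $\ell$-group $G$ act by group automorphisms on an abelian variety $P\neq0$ over $\cl\F$. Assume that its subgroup $G_1$ of order $\ell$ has finitely many fixed points. Then there is a smooth connected $G$-stable curve $B\subset P$ containing $P^{G_1}$, and the kernel of the norm of $G_1$ on $H_1(B,\Zl)$ surjects onto $T_\ell P$.
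\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_g$ be the characters of $G$ on the invariant differentials of $P$. Pull back a sufficiently ample line bundle from $P/G$. For each $i<g$, take a general section in its $\chi_i$-eigenspace which vanishes on $P^{G_1}$. These sections have independent differentials on $P^{G_1}$. Elsewhere the action is free, and Bertini's theorem applies on the quotient. So they cut out a smooth connected curve $B$, and $H_1(B,\Zl)\to T_\ell P$ is onto by weak Lefschetz.

The points $x-0$, for $x\in P^{G_1}$, show that $J_B^{G_1}\to P^{G_1}=H^1(G_1,T_\ell P)$ is onto. So the map $H^1(G_1,H_1(B,\Zl))\to H^1(G_1,T_\ell P)$ is onto. For a generator $g_1$ of $G_1$, this cohomology group is the kernel of the norm modulo the image of $g_1-1$. The two surjectivity statements therefore give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red}, we may enlarge $\F$, change the birational model of $S$, and pass to covers of degree prime to $\ell$. Case (a) is Theorem \ref{genus1}. Case (b) follows from Theorem \ref{cyclic}, after replacing $G$ by its $\ell$-Sylow subgroup.

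(c) By (a), we may assume that the fibration is isotrivial. Then $\cl S$ is birational to $(E\times B_2)/G$, where $E$ is an elliptic curve and $G\subset\on{Aut}(E,0)$ acts faithfully on $B_2$. Replace $G$ by an $\ell$-Sylow subgroup, which is cyclic since $\ell\ne p$. If $G=1$ we are in case (b).

Otherwise, let $P$ be the identity component of the kernel of the norm of $G_1$ on $J_{B_2}$. Define $\Lambda$ as before. The map $H^2(\cl S,\Zl(1))\to\Lambda$ still has algebraic kernel. If $P=0$, then $\Lambda=0$ and we are done. If not, take $B\subset P$ as in Lemma \ref{fixed}. The resolution $S'$ of $(E\times B)/G$ is of type (b); let $\Lambda'$ be its lattice.

The inclusion $B\to J_{B_2}$ is a point of the Jacobian of the generic fibre of $(B\times B_2)/G\to B/G$. By Tsen's theorem, it is represented by a $G$-invariant divisor on $B\times B_2$. This gives a correspondence from $S'$ to $S$ inducing the natural map $\Lambda'\to\Lambda$. The module $T_\ell E$ is free over the quotient of $\Zl[G]$ by the norm of $G_1$, which is a discrete valuation ring. So $\Lambda'\to\Lambda$ is onto by Lemma \ref{fixed}. Lemmas \ref{lattice} and \ref{red}(d) conclude.

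(d) A smooth surface $f=g$ of degree $m$ is birational to the quotient by $\mu_m$ of the product of the curves $z^m=f$ and $z^m=g$. The points with $z=0$ are fixed, so it is of type (b).

If $S=P$ is an abelian surface, take a smooth ample curve $B\subset P$. The sum map $B\times B\to P$ is onto on $H_2=\bigwedge^2T_\ell P$, and Lemma \ref{red}(d) applies. This also covers the Kummer surface of $P$ when $\ell$ is odd.

For a Kummer surface and $\ell=2$, take $B$ as in Lemma \ref{fixed}, with $G=\{\pm1\}$. The sum map descends to $(B\times B)/G\to P/G$. It induces the Pontryagin product from the lattice $\Lambda'$ of $(B\times B)/G$ to $H^2(P,\Z_2(1))$. This is onto, since the anti-invariant part of $H_1(B,\Z_2)$ surjects onto $T_2P$. The kernel of the pullback $H^2(\cl S,\Z_2(1))\to H^2(P,\Z_2(1))$ is algebraic, so Lemmas \ref{lattice} and \ref{red}(d) apply again.

The last assertion of the theorem follows from \eqref{HS}.
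\end{proof}

\section{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) By Theorem \ref{main}, the maps \eqref{weak} and \eqref{strong} have the same cokernel. The K\"unneth formula gives
\[
H^4(\cl X,\Zl(2))^{\Fr}=\Zl\oplus\big(H^3(\cl S,\Zl(2))\otimes H^1(\cl C,\Zl)\big)^{\Fr}\oplus H^2(\cl S,\Zl(1))^{\Fr}.
\]
The first summand is algebraic, because $S$ has a zero-cycle of degree one.

Under \eqref{cond}, the second summand is zero \cite[Lemme 5.2]{Sc}. Under the other hypothesis, the fibration $S\to T$ induces an isomorphism on the $\ell$-primary torsion of the geometric Picard groups \cite{SSh}. So the section identifies $H_1(\cl T,\Zl)$ with $H_1(\cl S,\Zl)=H^3(\cl S,\Zl(2))$. The second summand then comes from $T\times C$, and it is algebraic by \cite{Ta}.

Projection to the third summand is pushforward to $S$, and it is split by a zero-cycle of degree one on $C$. So our cokernel is that of $\on{Pic}(S)\otimes\Zl\to H^2(\cl S,\Zl(1))^{\Fr}$, which is $T_\ell\on{Br}(S)$.

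(b) A Tate module is torsion-free, so the group is divisible by \cite[Th\'eor\`eme 2.2]{CTK}. For a product of three curves over a finite field, it is finite by Kahn's theorem \cite{Kahn}; see \cite[\S3]{CTK}. If $\cl S$ is dominated by a product of curves, restriction and corestriction show that the group for $X$ has finite exponent. Being divisible, it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
These surfaces are geometrically simply connected, so \eqref{cond} holds. They are geometrically dominated by products of curves, so they satisfy the Tate conjecture by \cite{Ta}. Theorem \ref{main2} applies.
\end{proof}

\begin{thebibliography}{Kahn}

\bibitem[Be]{Be} A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986.

\bibitem[CTK]{CTK} J.-L.~Colliot-Th\'el\`ene and B.~Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory 11 (2013).

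\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and F.~Scavia, \emph{Sur la conjecture de Tate enti\`ere pour le produit d'une courbe et d'une surface $CH_0$-triviale sur un corps fini}, arXiv:2001.10515.

\bibitem[De]{De} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem[Ha]{Ha} B.~Hassett, \emph{Local stable reduction of plane curve singularities}, J. reine angew. Math. 520 (2000).

\bibitem[Ja]{Ja} W.~A.~M.~Janssen, \emph{Skew-symmetric vanishing lattices and their monodromy groups}, Math. Ann. 266 (1983).

\bibitem[Js]{Js} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[Kahn]{Kahn} B.~Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

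\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Studies 159, Princeton, 2005.

\bibitem[Ki]{Ki} M.~Kisin, \emph{Prime to $p$ fundamental groups, and tame Galois actions}, Ann. Inst. Fourier 50 (2000).

\bibitem[PS]{PS} R.~Parimala and V.~Suresh, \emph{Degree $3$ cohomology of function fields of surfaces}, Int. Math. Res. Not. (2016).

\bibitem[Qiu]{Qiu} C.~Qiu, \emph{The Gross--Zagier--Zhang formula over function fields}, Math. Ann. 384 (2022); arXiv:1903.02092.

\bibitem[Sc]{Sc} F.~Scavia, \emph{Autour de la conjecture de Tate enti\`ere pour certains produits de dimension $3$ sur un corps fini}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022), Art.~11.

\bibitem[SS]{SS} F.~Scavia and F.~Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem[Schn]{Schn} C.~Schnell, \emph{Primitive cohomology and the tube mapping}, Math. Z. 268 (2011).

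\bibitem[Sch1]{Sch1} C.~Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. 311 (1998).

\bibitem[Sch2]{Sch2} C.~Schoen, \emph{On the image of the $l$-adic Abel--Jacobi map for a variety over the algebraic closure of a finite field}, J. Amer. Math. Soc. 12 (1999).

\bibitem[SSh]{SSh} M.~Sch\"utt and T.~Shioda, \emph{Mordell--Weil lattices}, Springer, 2019.

\bibitem[Ta]{Ta} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).

\bibitem[Ti]{Ti} Z.~Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, arXiv:2211.15915.

\bibitem[TX]{TX} Z.~Tian and Z.~Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.

\end{thebibliography}

\end{document}
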